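\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tow}{\mathrm{Tow}}

\title[A short count of wildly ramified quartic extensions]{A short count of wildly ramified quartic extensions by discriminant and Galois closure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monnet determined how many totally ramified quartic extensions of a $2$-adic field have each discriminant valuation and each Galois closure group. We give a short proof of all of his counting formulae, using only textbook facts about local fields. The main input is a description of the square roots of $1$ modulo a power of the maximal ideal.
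\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{$2$-adic field} is a finite extension of $\Q_2$. Let $K$ be such a field, with absolute ramification index $e$, inertia degree $f$, and residue field of size $q=2^f$. The \emph{Galois closure group} of a quartic extension $L/K$ is the Galois group of its normal closure, so it is one of $S_4$, $A_4$, $V_4$, $C_4$, $D_4$. Following \cite{monnet}, we denote by $\Sigma_m^G$ the totally ramified quartic extensions $L/K$, taken up to isomorphism, that have Galois closure group $G$ and discriminant valuation $v_K(d_{L/K})=m$.

Krasner \cite{krasner} counted totally ramified extensions by degree and discriminant, without regard to the group. Tunnell \cite[Lemma~4.7]{tunnell} found $\#\Sigma_m^{V_4}$, and Wei and Ji \cite{wei-ji} found the total numbers of $A_4$- and $S_4$-extensions. Monnet \cite[Theorems~1.1--1.5]{monnet} then determined $\#\Sigma_m^G$ for all $m$ and $G$. His proof combines a density computation for Eisenstein polynomials with the counts of Tunnell and Wei--Ji and with the Kummer-theoretic analysis of $C_4$-extensions by Cohen, Diaz y Diaz, and Olivier \cite{cdo-C4}. In this paper we prove the same five theorems without any of these ingredients.

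\subsection{Outline and key results}

In Section~\ref{sec-quad}, we solve the congruence $x^2\equiv1$ modulo each power of the maximal ideal (Lemma~\ref{lem-key}) and deduce the number of quadratic characters of each conductor. All later counts are reduced to these numbers.

In Section~\ref{sec-S4}, we treat $S_4$ and $A_4$ by counting quadratic characters of the cubic resolvent field. The resolvent also tells us which of the two groups occurs.

\begin{theorem}\label{thm-even}
Let $f$ be even. Every $\Sigma_m^{S_4}$ is empty. For even $m$ with $4\le m\le 6e+2$,
$$
\#\Sigma_m^{A_4}=\begin{cases}
\frac13q^{\frac m3-2}(q^2-1)&\text{if $3\mid m$},\\
q^{\lfloor\frac m3\rfloor-1}(q-1)&\text{if $3\nmid m$},
\end{cases}
$$
and $\Sigma_m^{A_4}$ is empty for all other $m$.
\end{theorem}

\begin{theorem}\label{thm-odd}
Let $f$ be odd. For even $m$ with $4\le m\le 6e+2$,
$$
\#\Sigma_m^{S_4}=\one_{3\nmid m}\cdot q^{\lfloor\frac m3\rfloor-1}(q-1),
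\qquad
\#\Sigma_m^{A_4}=\one_{3\mid m}\cdot\tfrac13q^{\frac m3-2}(q^2-1),
$$
and both sets are empty for all other $m$.
\end{theorem}

The resolvent correspondence is classical; see \cite[Section~2]{cohen-thorne} for an account over $\Q$. Over $2$-adic fields, O'Dorney \cite{odorney} describes the filtered group that we use by means of explicit bases of units, whereas we need only the orders of its filtration steps. A different parametrisation, valid for primitive extensions of any $p$-power degree and including their discriminants, is given by Dalawat \cite{dalawat}.

Section~\ref{sec-V4} contains a direct proof of Tunnell's formula. We include it for completeness and claim no novelty for it.

\begin{theorem}\label{thm-V4}
For even $m$ with $6\le m\le 6e+2$,
$$
\#\Sigma_m^{V_4}=2(q-1)q^{\frac{m-4}2}\Big(q^{-\lfloor\frac m6\rfloor}\Big(1+\one_{3\mid m}\cdot\frac{q-2}3\Big)-\one_{m\le4e+2}\cdot q^{-\lfloor\frac{m-2}4\rfloor}\Big),
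$$
and $\Sigma_m^{V_4}$ is empty for all other $m$.
\end{theorem}

The main simplification is in Section~\ref{sec-C4}, which treats $C_4$. In \cite{monnet}, a cyclic quartic field is built by Kummer theory over its quadratic subfield $E$. This requires solving norm equations in $E$ subject to congruences, and deciding which elements of $K$ become approximate squares in $E$; these are \cite[Proposition~3.15 and Corollary~3.13]{cdo-C4}. We stay in $K$ and count the square roots of a quadratic character of $K^\times$. Both problems are then replaced by one application of Lemma~\ref{lem-key}. Set $d=v_K(d_{K(\sqrt{-1})/K})$.

\begin{theorem}\label{thm-C4}
For even $m$ with $8\le m\le 8e$, we obtain $\#\Sigma_m^{C_4}$ by adding the following terms:
\begin{enumerate}
\item $\one_{8\le m\le5e-2}\cdot\one_{m\equiv3\ (\mathrm{mod}\ 5)}\cdot2q^{\frac{3m-14}{10}}(q-1)$.
\item $\one_{4e+4\le m\le5e+2}\cdot2q^{\frac m2-e-2}(q-1)$.
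\item $\one_{5e+3\le m\le8e}\cdot\one_{m\equiv2e\ (\mathrm{mod}\ 3)}\cdot2q^{\frac{m+4e}6-1}(1+\one_{m\le8e-3d})(q-1-\one_{m=8e-3d+6})$.
\item $\one_{10\le m\le5e}\cdot2(q-1)\big(q^{\lfloor\frac{3m}{10}\rfloor-1}-q^{\max\{\lceil\frac{m+2}4\rceil,\frac m2-e\}-2}\big)$.
\end{enumerate}
In addition,
$$
\#\Sigma_{8e+3}^{C_4}=\begin{cases}
4q^{2e}&\text{if $K(\sqrt{-1})=K$},\\
2q^{2e}&\text{if $K(\sqrt{-1})/K$ is ramified},\\
0&\text{if $K(\sqrt{-1})/K$ is unramified of degree $2$},
\end{cases}
$$
and $\Sigma_m^{C_4}$ is empty for all other $m$.
\end{theorem}

Studying cyclic extensions through characters is a familiar method. Monge \cite[Section~2]{monge} uses duality to count them without discriminant conditions. The possible ramification breaks of a cyclic extension were classified by Miki \cite{miki}, and Pagano \cite{pagano} recovers that classification from the effect of the $p$-th power map on the unit filtration. The inequality between conductors in our Lemma~\ref{lem-roots} is a known part of this theory; we use the exact count that accompanies it.

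Lastly, Section~\ref{sec-D4} obtains $D_4$ by counting towers of quadratic extensions. This argument is that of \cite[Section~5]{monnet}, and the same idea appears for number fields in \cite{cdo-D4}.

\begin{theorem}\label{thm-D4}
For every $m$, we have $\#\Sigma_m^{D_4}=T_m-\frac12\#\Sigma_m^{C_4}-\frac32\#\Sigma_m^{V_4}$, where $T_m$ is given as follows:
\begin{enumerate}
\item If $m$ is even and $6\le m\le8e+2$, then $T_m$ equals
$$
2(q-1)q^{\frac m2-2}\Big(\one_{m\ge4e+4}\cdot q^{-e}+\one_{m\le8e}\cdot\big(q^{\min\{0,e+1-\lceil\frac m4\rceil\}}-q^{-\min\{\lfloor\frac{m-2}4\rfloor,e\}}\big)\Big).
$$
\item If $m\equiv1\pmod4$ and $4e+5\le m\le8e+1$, then $T_m=2(q-1)q^{e+\frac{m-1}4-1}$.
\item If $m=8e+3$, then $T_m=2q^{3e}$.
\end{enumerate}
For all other $m$, we have $T_m=0$ and $\Sigma_m^{D_4}$ is empty.
\end{theorem}

\subsection{Application: Mass formulae}

Give each extension $L/K$ the weight $q^{-v_K(d_{L/K})}/\#\Aut(L/K)$. Serre's mass formula \cite{serre-mass} says that the totally ramified quartic extensions have total weight $q^{-3}$. The share of each group $G$ is computed in \cite[Corollaries~1.6--1.10]{monnet} by summing the formulae above over $m$. We have nothing to add to that summation, and do not repeat it.

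\subsection{A check on the results}

For $K=\Q_2$, we have $e=1$, $q=2$, and $d=2$, and the theorems give the following values of $\#\Sigma_m^G$.
$$
\begin{array}{c|cccccc}
m&4&6&8&9&10&11\\\hline
S_4&1&0&2&0&0&0\\
A_4&0&1&0&0&0&0\\
V_4&0&0&4&0&0&0\\
C_4&0&0&0&0&0&8\\
D_4&0&2&2&8&8&12
\end{array}
$$
The columns have weights $2^{-4},2^{-5},2^{-6},2^{-7},2^{-8},2^{-8}$, which add up to $2^{-3}$ as they should.

\subsection{Index of notation}

\begin{enumerate}
\item For a $2$-adic field $F$:
\begin{enumerate}
\item $v_F$ is the normalised valuation, $\co_F$ the ring of integers, $\pi_F$ a uniformiser, $q_F$ the size of the residue field, and $e_F=v_F(2)$.
\item $U_F^{(0)}=\co_F^\times$, and $U_F^{(n)}=1+\pi_F^n\co_F$ for $n\ge1$.
\item A \emph{character} is a continuous homomorphism $\chi:F^\times\to\C^\times$. Its \emph{conductor} $\cond(\chi)$ is the least $n\ge0$ such that $\chi$ is trivial on $U_F^{(n)}$.
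\item $X_F$ is the group of characters with $\chi^2=1$, and $X_F(n)$ is the subgroup of those with $\cond(\chi)\le n$.
\item $h_F(n)=\#X_F(n)$. For $n\ge1$, the number of elements of $X_F$ of conductor exactly $n$ is $N_F(n)=h_F(n)-h_F(n-1)$.
\end{enumerate}
We usually omit the subscript when $F=K$.
\item $d_{L/F}$, $e(L/F)$, $f(L/F)$, $\Nm_{L/F}$: The discriminant, ramification index, inertia degree, and norm map of $L/F$.
\item $\overline K$: A fixed algebraic closure of $K$.
\item $\one_P$: Equal to $1$ if $P$ holds, and to $0$ otherwise.
\item $w$ and $J$: When an even integer $m$ is under discussion,
$$
w=2(q-1)q^{\frac m2-2},\qquad J=\min\Big\{e,\Big\lfloor\frac{m-2}4\Big\rfloor\Big\}.
$$
\end{enumerate}

\section{Quadratic characters}\label{sec-quad}

Let $F$ be a $2$-adic field. Apart from the description of tame extensions, we use the following standard facts. They can be found in \cite[Chapters~III, VI, XIV, XV]{serre-lf} and, for (F2), in \cite[Chapter~IV, \S5]{fv}.
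\begin{enumerate}
\item[(F1)] Finite abelian extensions $L/F$ correspond bijectively to finite groups $A$ of characters of $F^\times$, with $A$ dual to $\Gal(L/F)$. We have $v_F(d_{L/F})=\sum_{\chi\in A}\cond(\chi)$, and $L/F$ is totally ramified if and only if every nontrivial $\chi\in A$ has $\cond(\chi)\ge1$.
\item[(F2)] The Hilbert symbol gives an isomorphism $F^\times/F^{\times2}\to X_F$, $\alpha\mapsto\chi_\alpha$, and $\langle\chi_\alpha\rangle$ corresponds to $F(\sqrt\alpha)$. If $F\supseteq K$, then the restriction of $\chi_\alpha$ to $K^\times$ is $\chi_{\Nm_{F/K}(\alpha)}$.
\item[(F3)] For a finite extension $L/K$, the number $v_K(d_{L/K})$ is the Artin conductor of the permutation character of $\Gal(\overline K/K)$ on the embeddings of $L$, and the Artin conductor is additive. For a tower $M/L/K$,
$$
v_K(d_{M/K})=[M:L]\,v_K(d_{L/K})+f(L/K)\,v_L(d_{M/L}).
$$
\end{enumerate}

For $n\ge1$, let $s_F(n)$ be the least integer $t$ with $t+\min\{t,e_F\}\ge n$. Thus $s_F(n)=\lceil\frac n2\rceil$ if $n\le2e_F$, and $s_F(n)=n-e_F$ if $n>2e_F$.

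\begin{lemma}\label{lem-key}
For $n\ge1$, we have $\{x\in F^\times:x^2\in U_F^{(n)}\}=\pm U_F^{(s_F(n))}$.
\end{lemma}

\begin{proof}
Both sides consist of units and are stable under negation. It therefore suffices to consider a unit $x$ with $t:=v_F(x-1)\ge v_F(x+1)$. Such an $x$ lies in the right-hand side if and only if $t\ge s_F(n)$. Since $(x+1)-(x-1)=2$, we have $v_F(x+1)=\min\{t,e_F\}$. Hence $v_F(x^2-1)=t+\min\{t,e_F\}$, which is at least $n$ if and only if $t\ge s_F(n)$.
\end{proof}

This recovers the well-known count of quadratic extensions.

\begin{corollary}\label{cor-h}
We have
$$
h_F(n)=\begin{cases}2q_F^{\lfloor n/2\rfloor}&\text{if $0\le n\le2e_F$},\\4q_F^{e_F}&\text{if $n>2e_F$}.\end{cases}
$$
Hence the only nonzero values of $N_F$ are
$$
N_F(2j)=2(q_F-1)q_F^{j-1}\quad(1\le j\le e_F),\qquad N_F(2e_F+1)=2q_F^{e_F}.
$$
\end{corollary}

\begin{proof}
We have $F^\times/U_F^{(n)}\cong\Z\times B$, where $B=U_F^{(0)}/U_F^{(n)}$ is finite, so $h_F(n)=2\cdot\#(B/B^2)=2\cdot\#B[2]$. If $n=0$, then $B$ is trivial. Otherwise $B[2]=\pm U_F^{(s_F(n))}/U_F^{(n)}$ by Lemma~\ref{lem-key}. This group has order $q_F^{n-s_F(n)}$ if $-1\in U_F^{(s_F(n))}$, and twice that order if not. The first case occurs exactly when $s_F(n)\le e_F$, that is, when $n\le2e_F$.
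\end{proof}

For each of $V_4$, $C_4$, and $D_4$, we will add up products $\frac12N_F(a)N(b)$ with $a+2b=m$. The next lemma does this for all three groups.

\begin{lemma}\label{lem-sum}
Let $m$ be even, and suppose that $q_F=q$.
\begin{enumerate}
\item If $j_0$ is an integer with $1\le j_0\le J+1$ and $m-4j_0\le2e_F$, then
$$
\sum_{j=j_0}^J\tfrac12N_F(m-4j)N(2j)=w(q^{1-j_0}-q^{-J}).
$$
\item If $2\le m-4e-2\le2e_F$, then $\frac12N_F(m-4e-2)N(2e+1)=wq^{-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $j$ satisfies $1\le j\le e$ and $2\le m-4j\le2e_F$. By Corollary~\ref{cor-h}, the $j$-th term is $2(q-1)^2q^{\frac m2-j-2}=w(q^{1-j}-q^{-j})$, so the sum telescopes. In (2), the product is $(q-1)q^{\frac m2-2e-2}\cdot2q^e$.
\end{proof}

\section{The cases $G=S_4$ and $G=A_4$}\label{sec-S4}

Call a quartic extension of $K$ \emph{primitive} if its Galois closure group is $S_4$ or $A_4$. Such an extension has no quadratic subfield and is not cyclic, so it is automatically totally ramified.

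\subsection{The cubic resolvent}

Let $L/K$ be primitive with group $G$, and number its embeddings into $\overline K$ as $0,1,2,3$. The group $G$ is transitive on the six unordered pairs of embeddings, and hence on the three partitions into two pairs. The stabilisers of $\{0,1\}$ and of $\{\{0,1\},\{2,3\}\}$ fix a sextic field $M$ and a cubic field $R\subset M$ respectively. Up to isomorphism, the tower $M/R/K$ depends only on $L$. We call $R$ the \emph{resolvent} of $L$. The images of $A_4$ and $S_4$ in the permutations of the three partitions are $A_3$ and $S_3$, so $G=A_4$ if and only if $R/K$ is Galois.

The following lemma is essentially Euler's solution of the quartic.

\begin{lemma}\label{lem-euler}
The construction above is a bijection from isomorphism classes of primitive quartic extensions of $K$ to isomorphism classes of towers $R(\sqrt\alpha)/R/K$, where $R/K$ is cubic, $\alpha\in R^\times\setminus R^{\times2}$, and $\Nm_{R/K}(\alpha)\in K^{\times2}$.
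\end{lemma}

\begin{proof}
Given $L$, take a nonzero element of trace $0$, with images $\theta_0,\dots,\theta_3$ under the embeddings. Put $r_i=\theta_0+\theta_i$ for $i=1,2,3$. The $r_i$ are conjugate and have sum $2\theta_0$, so they are nonzero. The nontrivial automorphism of $M/R$ sends $r_1$ to $\theta_2+\theta_3=-r_1$. Thus $M=R(\sqrt\alpha)$ with $\alpha=r_1^2$, and $\Nm_{R/K}(\alpha)=(r_1r_2r_3)^2$. This norm lies in $K^{\times2}$, because
$$
r_1r_2r_3=\theta_0^2\sum_i\theta_i+\sum_{i<j<k}\theta_i\theta_j\theta_k=\sum_{i<j<k}\theta_i\theta_j\theta_k\in K.
$$

The tower determines $L$ up to isomorphism. Indeed, $G$ acts faithfully on pairs, so $M$ and $L$ have the same normal closure, and all subgroups of index $4$ in $G$ are conjugate.

Conversely, let $R$ and $\alpha$ be as in the statement. Then $\alpha\notin K$, since otherwise $\alpha=\Nm_{R/K}(\alpha)/\alpha^2$ would be a square. So $R=K(\alpha)$, and $r_1=\sqrt\alpha$ has six distinct conjugates $\pm r_1,\pm r_2,\pm r_3$. The norm condition gives $r_1r_2r_3\in K^\times$. Therefore $\Gal(\overline K/K)$ permutes the four numbers $\frac12(\pm r_1\pm r_2\pm r_3)$ that have an even number of minus signs. Their pairwise sums are the six conjugates of $r_1$, so the four numbers are distinct and the action on pairs is transitive. The only subgroups of $S_4$ that are transitive on pairs are $A_4$ and $S_4$. Hence each of the four numbers generates a primitive quartic extension, whose tower is $K(r_1)/K(r_1^2)/K$.
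\end{proof}

For a cubic extension $R/K$, let $Y_R$ be the group of $\chi\in X_R$ that are trivial on $K^\times$, and let $Y_R(n)=Y_R\cap X_R(n)$.

\begin{corollary}\label{cor-resolvent}
There is a $\#\Aut(R/K)$-to-one map $\chi\mapsto L$ from $Y_R\setminus\{1\}$ onto the isomorphism classes of primitive quartic extensions with resolvent isomorphic to $R$. It satisfies
$$
v_K(d_{L/K})=v_K(d_{R/K})+f(R/K)\,\cond(\chi).
$$
\end{corollary}

\begin{proof}
By (F2), the elements of $Y_R$ are the $\chi_\alpha$ for which $\alpha$ has square norm. Two classes in $R^\times/R^{\times2}$ give isomorphic towers if and only if they lie in the same $\Aut(R/K)$-orbit. If $R/K$ is cyclic and a class $[\alpha]$ of square norm is fixed, then $[\alpha]=[\alpha]^3=[\Nm_{R/K}(\alpha)]=1$. So the relevant orbits have size $\#\Aut(R/K)$, and Lemma~\ref{lem-euler} gives the map.

Consider the permutation characters of $S_4$ on points, partitions, and pairs. At the elements $1$, $(01)$, $(01)(23)$, $(012)$, $(0123)$, their values are
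$$
(4,2,0,1,0),\qquad(3,1,3,0,1),\qquad(6,2,2,0,0).
$$
The sum of the first two is the third plus the trivial character. Both parts of (F3) now give
$$
v_K(d_{L/K})+v_K(d_{R/K})=v_K(d_{M/K})=2v_K(d_{R/K})+f(R/K)\,\cond(\chi).\qedhere
$$
\end{proof}

\subsection{Counting the characters}

\begin{lemma}\label{lem-Y}
Let $n\ge0$ and $n'=\lceil n/e(R/K)\rceil$. Then $\#Y_R(n)=h_R(n)/h(n')$. Every nontrivial element of $Y_R$ has conductor $2k$ for some integer $1\le k\le e_R$.
\end{lemma}

\begin{proof}
We have $U_R^{(n)}\cap K=U^{(n')}$. This group contains $\Nm_{R/K}(U_R^{(n)})$, since conjugation preserves valuations. So restriction maps $X_R(n)$ to $X(n')$, and $\psi\mapsto\psi\circ\Nm_{R/K}$ maps $X(n')$ to $X_R(n)$. The restriction of $\psi\circ\Nm_{R/K}$ is $\psi^3=\psi$. Hence $X_R(n)\to X(n')$ is surjective with kernel $Y_R(n)$, which proves the formula.

By Corollary~\ref{cor-h}, it follows that $Y_R(0)$ is trivial, and that $Y_R(2e_R)$ and $Y_R(2e_R+1)$ both have order $q^{2e}$. This excludes the conductors $0$ and $2e_R+1$, and the remaining conductors in $X_R$ are $2,4,\dots,2e_R$.
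\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-even} and \ref{thm-odd}]
We apply Corollary~\ref{cor-resolvent} and Lemma~\ref{lem-Y} to each cubic extension $R/K$.

Suppose that $R/K$ is unramified, and so cyclic. A character of conductor $2k$ gives $m=6k$, and $\#Y_R(2k)=q^{2k}$ for $0\le k\le e$. Thus for each multiple $m=6k$ of $6$ with $6\le m\le6e$, we obtain
$$
\tfrac13(q^{2k}-q^{2k-2})=\tfrac13q^{\frac m3-2}(q^2-1)
$$
extensions, all with group $A_4$.

Suppose that $R/K$ is ramified. It is tame, so $v_K(d_{R/K})=2$, and a character of conductor $2k$ gives $m=2k+2$. As $k$ runs from $1$ to $3e$, this runs over the even integers from $4$ to $6e+2$. For $0\le k\le3e$, we have
$$
\#Y_R(2k)=q^{k-\lfloor\frac12\lceil\frac{2k}3\rceil\rfloor}=q^{k-\lfloor\frac{k+1}3\rfloor}.
$$
On passing from $k-1$ to $k$, the exponent is unchanged if $3\mid m$. If $3\nmid m$, it increases by $1$ and becomes $\lfloor\frac m3\rfloor$. So the number of characters in $Y_R$ of conductor $2k$ is
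$$
\one_{3\nmid m}\cdot q^{\lfloor\frac m3\rfloor-1}(q-1).
$$
The ramified cubic extensions are generated by cube roots of uniformisers. If $f$ is even, then $3\mid q-1$ and there are three of them, all cyclic. If $f$ is odd, there is one up to isomorphism, and it is not Galois. In both cases $\sum_R1/\#\Aut(R/K)=1$, so the last display is also the number of quartic extensions with ramified resolvent and discriminant valuation $m$. Their group is $A_4$ if $f$ is even and $S_4$ if $f$ is odd.
\end{proof}

\section{The case $G=V_4$}\label{sec-V4}

\begin{proof}[Proof of Theorem~\ref{thm-V4}]
By (F1), we must count the subgroups of order $4$ in $X$ whose three nontrivial elements have positive conductors with sum $m$. Each of these elements is the product of the other two, so the conductors are $a,b,b$ with $1\le a\le b$, and $m=a+2b$.

If $a<b$, then any character of conductor $a$ and any character of conductor $b$ generate such a subgroup, and each subgroup arises twice. This gives $\frac12N(a)N(b)$ subgroups.

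If $a=b$, then each subgroup has six ordered bases, and these are the pairs in $X(b)$ that are linearly independent modulo $X(b-1)$. This gives $\frac16N(b)\big(h(b)-2h(b-1)\big)$ subgroups. By Corollary~\ref{cor-h}, this number is $wq^{-\frac m6}\cdot\frac{q-2}3$ if $b=\frac m3$ is even and at most $2e$, and it is $0$ otherwise.

In either case, a subgroup can exist only if $a$ is even, $a\le2e$, and $b\le2e+1$. So $m$ is even and $6\le m\le6e+2$. Fix such an $m$. The pairs with $a<b=2j$ are those with $\lfloor\frac m6\rfloor+1\le j\le J$, and the pair with $a<b=2e+1$ occurs when $m\ge4e+4$. Since $\lfloor\frac m6\rfloor\le J$, Lemma~\ref{lem-sum} with $F=K$ gives
$$
\#\Sigma_m^{V_4}=w\Big(\one_{3\mid m}\cdot q^{-\frac m6}\cdot\frac{q-2}3+q^{-\lfloor\frac m6\rfloor}-q^{-J}+\one_{m\ge4e+4}\cdot q^{-e}\Big).
$$
If $m\ge4e+4$, then $J=e$ and the last two terms cancel. Otherwise $J=\lfloor\frac{m-2}4\rfloor$.
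\end{proof}

\section{The case $G=C_4$}\label{sec-C4}

\subsection{Sketch of the argument}

By (F1), a $C_4$-extension of $K$ corresponds to a pair $\{\chi,\chi^{-1}\}$ of characters of order $4$. These have the same square $\psi\in X$. Put $a=\cond(\psi)$ and $b=\cond(\chi)$. The extension is totally ramified if and only if $a\ge1$, and its discriminant valuation is $a+2b$. We first count the $\chi$ belonging to a given $\psi$, then count the $\psi$ that occur, and finally sum over $a$ and $b$.

\subsection{Counting square roots of a quadratic character}

Let $\beta(a)=\min\{2a-1,a+e\}$.

\begin{lemma}\label{lem-roots}
Let $\psi\in X$ have conductor $a\ge1$, and let $b\ge1$. The number of characters $\chi$ of $K^\times$ with $\chi^2=\psi$ and $\cond(\chi)\le b$ is $h(b)$ if $\psi(-1)=1$ and $b\ge\beta(a)$, and it is $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\varphi:K^\times\to K^\times/U^{(b)}$ be the map $x\mapsto x^2$. We are counting homomorphisms $\chi:K^\times/U^{(b)}\to\C^\times$ with $\chi\circ\varphi=\psi$. Homomorphisms to $\C^\times$ extend from subgroups of abelian groups, so such a $\chi$ exists if and only if $\psi$ is trivial on $\ker\varphi$. In that case, the solutions form a coset of $X(b)$.

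By Lemma~\ref{lem-key}, we have $\ker\varphi=\pm U^{(s(b))}$. The condition is therefore that $\psi(-1)=1$ and $a-1<s(b)$. By definition of $s(b)$, this inequality says that $(a-1)+\min\{a-1,e\}<b$, which is the same as $b\ge\beta(a)$.
\end{proof}

\subsection{Counting quadratic characters that are trivial at $-1$}

For $a\ge1$, let $N^+(a)$ be the number of $\psi\in X$ with $\cond(\psi)=a$ and $\psi(-1)=1$.

\begin{lemma}\label{lem-plus}
The numbers $N^+(a)$ satisfy the following:
\begin{enumerate}
\item If $a\le e$, then $N^+(a)=N(a)$.
\item If $a$ is even and $2\le a\le2e$, then
$$
N^+(a)=q^{\frac a2-1}(1+\one_{a\le2e-d})(q-1-\one_{a=2e-d+2}).
$$
\item $N^+(2e+1)$ is $2q^e$, $q^e$, or $0$, according as $K(\sqrt{-1})/K$ is trivial, ramified, or unramified of degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $-1\in U^{(e)}$. For the other parts, we first prove Hecke's criterion: for $0\le k\le e$ and $u\in K^\times$,
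\begin{equation}\label{eq-hecke}\tag{$*$}
u\in K^{\times2}U^{(2k)}\iff\cond(\chi_u)\le2e-2k.
\end{equation}
If $u=1+\pi^{2k}y$ is a nonsquare unit with $y\in\co$, then $K(\sqrt u)$ is generated by a root of $Z^2+2\pi^{-k}Z-y\in\co[Z]$, whose discriminant $4u\pi^{-2k}$ has valuation $2e-2k$. So $u\mapsto\chi_u$ embeds $K^{\times2}U^{(2k)}/K^{\times2}$ in $X(2e-2k)$. The first group has order $\#X/h(2k)=2q^{e-k}$, and so does the second. This proves \eqref{eq-hecke}.

Now take $u=-1$, so that $\cond(\chi_u)=d$. The case $k=0$ gives $d\le2e$, so $d$ is even by Corollary~\ref{cor-h}. Since $X(2k)$ is dual to $K^\times/K^{\times2}U^{(2k)}$, it follows from \eqref{eq-hecke} that evaluation at $-1$ is trivial on $X(2k)$ exactly when $2k\le2e-d$. Hence
$$
\#\{\psi\in X(2k):\psi(-1)=1\}=(1+\one_{2k\le2e-d})\,q^k\qquad(0\le k\le e).
$$
Likewise $X(2e+1)=X$ has $2(1+\one_{-1\in K^{\times2}})\,q^e$ elements with $\psi(-1)=1$. Taking successive differences gives (2) and (3).
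\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C4}]
Let $\psi\in X$ have conductor $a\ge1$. By Lemma~\ref{lem-roots}, it has no square roots unless $\psi(-1)=1$. In that case, it has $h(\beta(a))$ square roots of conductor $\beta(a)$, it has $N(b)$ of each conductor $b>\beta(a)$, and it has no others. Therefore
$$
\#\Sigma_m^{C_4}=\sum_{a+2\beta(a)=m}\tfrac12N^+(a)\,h(\beta(a))+\sum_{\substack{a+2b=m\\b>\beta(a)}}\tfrac12N^+(a)N(b).
$$
By Corollary~\ref{cor-h}, we may restrict $a$, and also $b$ in the second sum, to the set $\{2,4,\dots,2e\}\cup\{2e+1\}$.

Suppose that $a>e$. Then $\beta(a)=a+e>2e$, so $a$ contributes nothing to the second sum. It contributes $2q^eN^+(a)$ to the first sum when $m=3a+2e$. For $a=2e+1$, Lemma~\ref{lem-plus}(3) gives the stated value at $m=8e+3$. For even $a$, we substitute $a=\frac{m-2e}3$ in Lemma~\ref{lem-plus}(2) and obtain term (3).

Suppose that $a\le e$. Then $a$ is even, $\beta(a)=2a-1$, and $N^+(a)=N(a)$. There are three possibilities for $b$:
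\begin{itemize}
\item $b=2a-1$. Then $m=5a-2$, and the contribution is $\frac12N(a)h(2a-1)=2(q-1)q^{\frac{3a}2-2}$. This is term (1).
\item $b=2e+1$. Then $m=a+4e+2$, and the contribution is $wq^{-e}$ by Lemma~\ref{lem-sum}(2). This is term (2).
\item $b=2j$ with $a\le j\le e$. Since $a=m-4j\ge2$, the conditions on $j$ are $\frac m5\le j\le\min\{e,\frac{m-2}4\}$. This real interval is nonempty exactly when $10\le m\le5e$, and then Lemma~\ref{lem-sum}(1) gives the contribution $w(q^{1-\lceil\frac m5\rceil}-q^{-J})$. This is term (4), because
$$
\frac m2-\Big\lceil\frac m5\Big\rceil=\Big\lfloor\frac{3m}{10}\Big\rfloor,\qquad\frac m2-J=\max\Big\{\Big\lceil\frac{m+2}4\Big\rceil,\frac m2-e\Big\}.
$$
\end{itemize}
Except when $a=2e+1$, every contribution has $m$ even and $8\le m\le8e$, so no other $m$ occurs.
\end{proof}

\section{The case $G=D_4$}\label{sec-D4}

Let $\Tow_m$ be the set of chains $K\subset E\subset L\subset\overline K$ in which $E/K$ and $L/E$ are ramified quadratic extensions and $v_K(d_{L/K})=m$.

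\begin{proof}[Proof of Theorem~\ref{thm-D4}]
An isomorphism class of quartic extensions with group $C_4$, $D_4$, or $V_4$ has respectively $1$, $2$, or $1$ representatives in $\overline K$, and each representative has respectively $1$, $1$, or $3$ quadratic subfields. Primitive extensions have no quadratic subfield. Hence
$$
\#\Tow_m=\#\Sigma_m^{C_4}+2\cdot\#\Sigma_m^{D_4}+3\cdot\#\Sigma_m^{V_4},
$$
and it suffices to show that $\frac12\#\Tow_m=T_m$.

Every ramified quadratic extension $E/K$ has $q_E=q$ and $e_E=2e$, so the function $N_E$ does not depend on $E$. With $a=v_E(d_{L/E})$ and $b=v_K(d_{E/K})$, facts (F1) and (F3) give
$$
\tfrac12\#\Tow_m=\sum_{\substack{a+2b=m\\a,b\ge1}}\tfrac12N_E(a)N(b).
$$

Suppose that $m$ is odd. A nonzero term has $a=4e+1$, so the sum is $q^{2e}N(b)$ with $m=4e+1+2b$. The values $b=2,4,\dots,2e$ give case (2) of the theorem, the value $b=2e+1$ gives case (3), and otherwise the sum is $0$.

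Suppose that $m$ is even. A nonzero term has $2\le a\le4e$ and $2\le b\le2e+1$, so $6\le m\le8e+2$. The term with $b=2e+1$ is $\one_{m\ge4e+4}\cdot wq^{-e}$, by Lemma~\ref{lem-sum}(2) with $F=E$. The nonzero terms with $b=2j$ are those with
$$
\max\Big\{1,\frac m4-e\Big\}\le j\le\min\Big\{e,\frac{m-2}4\Big\}.
$$
This real interval is nonempty exactly when $m\le8e$. In that case, Lemma~\ref{lem-sum}(1) with $j_0=\max\{1,\lceil\frac m4\rceil-e\}$ shows that these terms add up to $w\big(q^{\min\{0,e+1-\lceil\frac m4\rceil\}}-q^{-J}\big)$. This gives case (1).
\end{proof}

\end{document}
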